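\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{{\rm vol}}

\begin{document}
\title{Manifolds and domains on which Brownian motion is a L\'evy process
for a hypergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact connected Riemannian manifold whose boundary is empty or
Lipschitz. Its Neumann Laplacian has the {\it hypergroup property} if some
orthogonal basis of eigenfunctions, normalized by $\varphi_j(e)=1$, satisfies
$\varphi_j(x)\varphi_j(y)=\int\varphi_j\,d\nu_{x,y}$ with probability measures
$\nu_{x,y}$ independent of $j$. Such a formula defines a convolution for which
reflecting Brownian motion is a L\'evy process.

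We find all $X$ with this property, in every dimension. They are quotients of
flat tori by finite groups of isometric automorphisms. In particular, a bounded
Lipschitz domain in $\R^d$ has the property if and only if it is an alcove of
an affine Weyl group. In the plane this leaves the rectangles and three shapes
of triangle.

The proof reads the geometry from the atoms of Markov kernels that commute with
the heat flow.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation}
On a flat torus the transition probabilities of Brownian motion have the form
$\delta_x*\mu_t$. The same is true of reflecting Brownian motion on $[0,\pi]$,
although an interval is not a group. There the convolution comes from the
identity
$$\cos jx\,\cos jy=\tfrac12\cos j(x-y)+\tfrac12\cos j(x+y).$$
On which domains and manifolds does such a convolution exist?

In terms of eigenfunctions, this asks which Laplacians have the hypergroup
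property of Bakry and Huet \cite{BH}. In terms of processes, it is the
hypergroup case of a question of Sousa, Guerra and Yakubovich
\cite{SGY1,SGY2}. They ask when a diffusion can be regarded as a L\'evy
process, with reflecting Brownian motion on bounded domains and compact
manifolds as the principal examples.

\subsection{Content}
We give a complete answer for compact manifolds with Lipschitz boundary
(Theorem 1). Nothing is assumed about curvature, convexity or the shape of the
boundary at the unit $e$. The eigenfunctions may be complex and the eigenvalues
multiple.
\begin{itemize}
\item Section 1 treats arbitrary Markov operators that commute with the heat
semigroup. A continuous branch of atoms of nearly constant mass in the kernel
of such an operator is the graph of a local isometry.

\item Section 2 shows that a product formula must have atoms. For $x$ near $e$,
the measure $\nu_{x,y}$ is uniform on $N$ points, where
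$N=\lim_{t\to0}(4\pi t)^{d/2}p_t(e,e)$ and $p_t$ is the heat kernel.

\item Section 3 deduces that the metric is flat and the eigenfunctions are sums
of exponentials. Following an atom as it reaches the boundary, we identify $X$
with a quotient of a torus. The lists of closed manifolds, manifolds with
smooth boundary and Euclidean domains follow.
\end{itemize}

\subsection{Comments}
Most positive results on the hypergroup property concern weighted operators in
one variable. Examples are Gasper's theorem on Jacobi polynomials \cite{Ga} and
the Achour--Trim\`eche theorem \cite{AT}; see \cite{BH}. Hypergroups on
one-dimensional spaces were studied by Zeuner \cite{Ze}, and polynomial
hypergroups in two variables by Connett and Schwartz \cite{CS}.

The closest earlier work is \cite{SGY1,SGY2}. It shows that a convolution
forces the eigenfunctions to have a common point of maximal modulus, and uses
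this to exclude balls and, under smoothness assumptions, other domains and
manifolds. Some such assumption is needed, since a rectangle has a convolution
with its unit at a corner. As far as we know, no classification was available
for any $d\ge2$. The convolutions of \cite{SGY1,SGY2} are somewhat more general
than hypergroups; sec 3.3 says what this leaves open.

The examples in our list are classical. They are orbit hypergroups
\cite{Je,BlH}, and the spectra of alcoves were computed by B\'erard \cite{Be}.
What is new is that there are no others. The use of the equation
$\Delta_xK=\Delta_zK$ for generalized translations goes back to Delsarte
\cite{De}, and identity (\ref{basic}) is a heat kernel form of \'Asgeirsson's
mean value theorem \cite{As}. The last part of the proof is related to the
theorem that a polytope with trigonometric Dirichlet eigenfunctions is an
alcove \cite{Ro}, but here the boundary is not known in advance to be
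polyhedral.

\section{Markov symmetries}

\subsection{Heat kernel}
Let $M$ be a smooth Riemannian manifold of dimension $d\ge1$ without boundary.
Let $\Omega\subset M$ be a nonempty connected open set with compact closure
$X$. We assume that $\partial\Omega$ is empty or {\it Lipschitz}: near each
boundary point, in a smooth chart, $\Omega$ is the region above a Lipschitz
graph. Then $X$ is a topological manifold with boundary $\partial\Omega$, and
it is the completion of $\Omega$ in its path metric $\rho$.

Let $L=-\Delta$ be the Neumann Laplacian, with form domain $H^1(\Omega)$. Let
$p_t$ be the kernel of $P_t=e^{-tL}$, and put $H_t=(4\pi t)^{d/2}p_t$. We use
the following standard facts (see \cite{GS} for the first two and \cite{Ch} for
the interior asymptotics).
\begin{itemize}
\item[(H1)] $p_t$ is continuous on $X\times X$, and $P_t$ is a strongly
continuous semigroup of positive operators on $C(X)$ with $P_t1=1$.
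\item[(H2)] $H_t(x,x')\le C\exp(-\rho(x,x')^2/Ct)$ for $0<t\le1$.
\item[(H3)] As $t\to0$, $H_t(x,x')-\exp(-\rho(x,x')^2/4t)\to0$ uniformly for
$x$ in a compact subset of $\Omega$ and $x'\in X$.
\end{itemize}
By (H1), $L$ has discrete spectrum, its eigenfunctions are continuous, and
their span is dense in $C(X)$. So a measure on $X$ is determined by the
integrals of the eigenfunctions, and weak convergence of probability measures
can be tested on them.

We also use a consequence of weak convergence. If $\mu_n\to\mu$ weakly and the
finite sets $Z_n$ shrink to a point $z$, then
\begin{equation}\label{usc}
\limsup\mu_n(Z_n)\le\mu\{z\}.
\end{equation}

\subsection{Symmetries and their atoms}
A {\it Markov symmetry} is a positive operator $T$ on $C(X)$ that satisfies
$T1=1$ and commutes with all $P_t$. We write $Tf(x)=\int f\,d\tau_x$ and call
the weakly continuous family of probability measures $\tau_x$ its {\it kernel}.

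Such an operator preserves every eigenspace of $L$. Hence
$\int Tf\,d\vol=\int f\,d\vol$, and $T$ is a contraction in $L_2(X)$. In
particular,
\begin{equation}\label{nobd}
\tau_x(\partial\Omega)=0\qquad\text{for almost every }x.
\end{equation}
The $L_2$-adjoint $T^*$ is positive and fixes $1$, so it is a contraction in
$L_\infty$. It preserves the eigenspaces and therefore $C(X)$. Thus $T^*$ is
also a Markov symmetry; let $\tau^*_z$ be its kernel.

The equality $TP_t=P_tT$ says that
\begin{equation}\label{basic}
\int H_t(z,z')\,\tau_x(dz')=\int H_t(x,x')\,\tau^*_z(dx').
\end{equation}
Both sides are continuous, so this holds for all $x,z\in X$. By (H2) and
dominated convergence,
\begin{equation}\label{limit}
\tau_x\{z\}\,H_t(z,z)-\tau^*_z\{x\}\,H_t(x,x)\to0\qquad(t\to0).
\end{equation}
With (H3) this gives
\begin{equation}\label{sym}
\tau_x\{z\}=\tau^*_z\{x\},\qquad x,z\in\Omega.
\end{equation}
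The kernel of $TT^*$ is $\sigma_x=\int\tau_z^*\,\tau_x(dz)$. By (\ref{sym}),
\begin{equation}\label{squares}
0\le\sigma_x\{x\}-\sum_{z\in\Omega}\tau_x\{z\}^2\le\tau_x(\partial\Omega),
\qquad x\in\Omega.
\end{equation}

\subsection{Atoms and local isometries}
In the next two lemmas $T$ is a Markov symmetry, $V\subset\Omega$ is open and
connected, $F:V\to\Omega$ is continuous, and
$$w(x):=\tau_x\{F(x)\}.$$
By (\ref{usc}), $w$ is upper semicontinuous.

\begin{lemma}\label{constant}
If $F$ is a local isometry, there is a constant $c$ such that $w=c$ almost
everywhere and $w\ge c$ everywhere.
\end{lemma}
{\bf Proof}\quad For $f,h\in C_c^\infty(\Omega)$ we have $(Tf,Lh)=(TLf,h)$.
Hence the measure $K=\tau_x(dz)\,\vol(dx)$ satisfies
$$\int(\Delta_x-\Delta_z)\psi\,dK=0,\qquad
\psi\in C_c^\infty(\Omega\times\Omega).$$
Take coordinates near a point of $V$, and transfer them by $F$ to a
neighborhood of its image. In both charts
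$\Delta=g^{ab}\partial_a\partial_b+\beta^a\partial_a$ with the same
coefficients, and the graph of $F$ is $\{z=x\}$. Put
$$\psi_\varepsilon(x,z)=\alpha_a(x)\,(z-x)^a\,
\chi\big((z-x)/\varepsilon\big),$$
where $\alpha$ is a smooth one-form compactly supported in the chart and
$\chi\in C_c^\infty(\R^d)$ equals $1$ near $0$.

In $(\Delta_x-\Delta_z)\psi_\varepsilon$, the only derivatives of size
$\varepsilon^{-1}$ are multiplied by $g^{ab}(x)-g^{ab}(z)=O(\varepsilon)$. So
these functions are uniformly bounded. They tend to zero off $\{z=x\}$, and on
$\{z=x\}$ they equal
$$-2\,(g^{ab}\partial_a\alpha_b+\beta^a\alpha_a)=-2\,{\rm div}\,\alpha.$$
Dominated convergence gives $\int w\,{\rm div}\,\alpha\,d\vol=0$ for all
$\alpha$. Thus $w$ is almost everywhere constant. The inequality follows from
upper semicontinuity.\quad$\square$

\begin{lemma}\label{isometry}
If $c\le w\le1.1\,c$ on $V$ for some $c>0$, then $F$ is a smooth local
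isometry.
\end{lemma}
{\bf Proof}\quad Fix $x\in V$ and put $z=F(x)$. Let $x'\to x$, $x'\ne x$, and
set
$$t=\rho(x,x')^2,\qquad q=\frac{\rho(F(x),F(x'))}{\rho(x,x')}.$$
Apply (\ref{basic}) to the pair $(x',z)$. By (H2), (H3) and (\ref{sym}), its
right side tends to $w(x)e^{-1/4}$. On the left side, the atom at $F(x')$
contributes $w(x')e^{-q^2/4}+o(1)$. The rest of $\tau_{x'}$ contributes between
$0$ and $w(x)-w(x')+o(1)$. Indeed, only an arbitrarily small closed ball $B$
about $z$ matters, and $\limsup\tau_{x'}(B)\le\tau_x(B)$, which decreases to
$w(x)$ as $B$ shrinks. Consequently,
\begin{equation}\label{ratio}
\big|e^{-q^2/4}-e^{-1/4}\big|\le\frac{|w(x)-w(x')|}{w(x)}+o(1).
\end{equation}
The right side is at most $0.1+o(1)$, so $\limsup q\le2$ at every $x$. Hence
$F$ is locally Lipschitz.

At almost every $x$, $F$ is differentiable and $w$ is approximately continuous.
There (\ref{ratio}) gives $q\to1$ along a set of density one, so $dF(x)$ is an
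isometry. Therefore $F$ is locally $1$-Lipschitz.

Next, $F$ is locally injective. Otherwise there are $x_n\ne x_n'$, both tending
to some $x\in V$, with $F(x_n)=F(x_n')=z_n$. By (\ref{sym}) we have
$\tau^*_{z_n}\{x_n,x_n'\}\ge2c$. Then (\ref{usc}) gives
$w(x)=\tau^*_{F(x)}\{x\}\ge2c$, a contradiction.

By invariance of domain, $F$ is a local homeomorphism. By (\ref{sym}), its
local inverses satisfy the hypothesis of the lemma for $T^*$, so they too are
locally $1$-Lipschitz. Thus $F$ locally preserves distances, and it is smooth
by the Myers--Steenrod theorem.\quad$\square$

\section{Product formulas}

\subsection{Definition}
A {\it product formula with unit $e\in X$} consists of an orthogonal basis
$\{\varphi_j\}$ of the complex space $L_2(X)$, made of eigenfunctions of $L$
with $\varphi_j(e)=1$, and probability measures $\nu_{x,y}$ on $X$ such that
\begin{equation}\label{product}
\varphi_j(x)\varphi_j(y)=\int\varphi_j\,d\nu_{x,y}
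\qquad\text{for all $j$ and all $x,y\in X$.}
\end{equation}
The measures $\nu_{x,y}$ are determined by (\ref{product}) and are weakly
continuous in $(x,y)$. They satisfy $\nu_{x,y}=\nu_{y,x}$ and
$\nu_{e,y}=\delta_y$.

Suppose that $X$ is a commutative hypergroup in the sense of \cite{Je,BlH}. We
say that Brownian motion is a {\it L\'evy process} for it if
$p_t(x,\cdot)\,\vol=\delta_x*\mu_t$ for some probability measures $\mu_t$. In
that case $X$ has a product formula. Indeed, the characters of a compact
commutative hypergroup form an orthogonal basis in $L_2$ of its Haar measure
$\omega$ \cite{BlH}. Since $\omega*\mu_t=\omega$, the measure $\omega$ is
$P_t$-invariant and hence proportional to $\vol$. Each character $\varphi$ is
an eigenfunction of $L$, because $P_t\varphi=(\int\varphi\,d\mu_t)\varphi$.

\subsection{Toric quotients}
Let $\Lambda\subset\R^d$ be a lattice and $W\subset O(d)$ a finite group
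preserving it. Put $\Gamma=\Lambda\rtimes W$ and $Q=\R^d/\Gamma$. Let
$Q^\circ\subset Q$ be the image of the points with trivial stabilizer. We call
$X$ a {\it toric quotient with origin $e$} if, for some $\Lambda$ and $W$,
there is a homeomorphism $X\to Q$ that sends $e$ to $[0]$ and restricts to a
Riemannian isometry of $\Omega$ onto $Q^\circ$.

In that case $H^1(\Omega)$ is the $W$-invariant part of $H^1(\R^d/\Lambda)$.
This holds because Lipschitz functions on $X$ are dense in $H^1(\Omega)$ and
lift to Lipschitz functions on the torus. So the orbit sums
\begin{equation}\label{orbit}
\Phi(v)=\frac1{|W|}\sum_{B\in W}e^{\eta\cdot Bv},
\end{equation}
with $\eta$ ranging over $2\pi i\Lambda^*$ modulo $W$, form an orthogonal basis
of Neumann eigenfunctions. For every $\eta\in\mathbb C^d$, the function
(\ref{orbit}) satisfies
\begin{equation}\label{orbitproduct}
\Phi(u)\Phi(v)=\frac1{|W|}\sum_{B\in W}\Phi(v+Bu).
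\end{equation}
Thus $X$ has a product formula, with
\begin{equation}\label{orbitconv}
\nu_{[u],[v]}=\frac1{|W|}\sum_{B\in W}\delta_{[v+Bu]}.
\end{equation}
This is the convolution of an orbit hypergroup \cite{Je}. Testing on the
eigenfunctions shows that Brownian motion is a L\'evy process for it, with
$\mu_t=p_t(e,\cdot)\,\vol$.

\subsection{Translations near the unit}
Now let an arbitrary product formula be given. The {\it translations}
$$T_yf(x):=\int f\,d\nu_{x,y}$$
satisfy $T_y\varphi_j=\varphi_j(y)\varphi_j$, so they are commuting Markov
symmetries. By orthogonality,
$T_y^*\varphi_j=\overline{\varphi_j(y)}\,\varphi_j$. The kernel $\nu^*_{z,y}$
of $T_y^*$ therefore satisfies
\begin{equation}\label{adjoint}
\int\varphi_j\,d\nu^*_{z,y}=\varphi_j(z)\overline{\varphi_j(y)},
\end{equation}
and is weakly continuous in $(z,y)$.

Let $y\in\Omega$, and apply (\ref{limit}) to $T_y$ with $x=e$, $z=y$. We get
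$\nu^*_{y,y}\{e\}\,H_t(e,e)\to1$. Since $H_t(e,e)$ is bounded, the number
$$m:=\nu^*_{y,y}\{e\}=\lim_{t\to0}H_t(e,e)^{-1}$$
is positive and independent of $y\in\Omega$.

By (\ref{adjoint}), $T_yT_y^*=\int T_p\,\nu^*_{y,y}(dp)$, as both sides
multiply $\varphi_j$ by $|\varphi_j(y)|^2$. Since $T_e$ is the identity, the
kernel of $T_yT_y^*$ at $x$ is at least $m\delta_x$. So (\ref{squares}) gives
\begin{equation}\label{lower}
\sum_{z\in\Omega}\nu_{x,y}\{z\}^2+\nu_{x,y}(\partial\Omega)\ge m,
\qquad x,y\in\Omega.
\end{equation}

\begin{lemma}\label{count}
The number $N:=1/m$ is an integer. If $x_n\in\Omega$, $x_n\to e$ and
$y_n\to y\in\Omega$, then the mass of each of the $N$ largest atoms of
$\nu_{x_n,y_n}$ in $\Omega$ tends to $m$.
\end{lemma}
{\bf Proof}\quad Let $a_{n,1}\ge a_{n,2}\ge\dots$ be the masses of the atoms in
$\Omega$, padded with zeros. Pass to any subsequence along which
$a_{n,k}\to a_k$ for every $k$.

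We have $\nu_{x_n,y_n}\to\delta_y$, so the mass of $\partial\Omega$ tends to
zero. Since $a_{n,k}\le1/k$, we can pass to the limit in (\ref{lower}) and get
$\sum a_k^2\ge m$. In particular $a_1>0$, so the position $z_n$ of the largest
atom tends to $y$. By (\ref{sym}) and (\ref{usc}),
$$a_1=\lim\nu^*_{z_n,y_n}\{x_n\}\le\nu^*_{y,y}\{e\}=m.$$
Hence
$$m\le\sum a_k^2\le m\sum a_k\le m.$$
So every $a_k$ is $0$ or $m$, and $\sum a_k=1$. The limit is the same for all
such subsequences.\quad$\square$

\begin{proposition}\label{local}
Every point of $\Omega$ has a neighborhood $U\subset\Omega$ with the following
property. There are a set $O$, which is the intersection of $\Omega$ with an
open neighborhood of $e$, and continuous maps
$z_1,\dots,z_N:O\times U\to\Omega$ with pairwise distinct values, such that
\begin{equation}\label{atomic}
\nu_{x,y}=\frac1N\sum_{i=1}^N\delta_{z_i(x,y)},\qquad x\in O,\ y\in U.
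\end{equation}
Each $z_i$ is a local isometry in each variable, and $z_i(x,y)\to y$ as
$x\to e$.
\end{proposition}
{\bf Proof}\quad By Lemma \ref{count} we can choose $O$ and $U$ so that
$\nu_{x,y}$ has $N$ atoms in $\Omega$ with masses in $[0.96\,m,1.04\,m]$, while
its remaining mass is less than $m/2$. Call these atoms large. Since the
boundary is Lipschitz, we can take $O$ and $U$ connected and simply connected.

Surround the large atoms of $\nu_{x,y}$ by small disjoint open balls. For
$(x',y')$ near $(x,y)$, each ball has $\nu_{x',y'}$-mass greater than $m/2$. So
each contains a large atom, and hence exactly one. The large atoms thus form an
$N$-sheeted covering of $O\times U$, which splits into continuous branches
$z_i$. By Lemma \ref{isometry}, applied to $T_y$ and to $T_x$, the branches are
local isometries in each variable.

Fix $y$. By Lemma \ref{constant}, the mass at $z_i(x,y)$ is at least a constant
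$c_i$, with equality for almost all $x\in O$. Letting $x\to e$ through such
points and using Lemma \ref{count}, we get $c_i=m=1/N$. The large atoms
therefore carry all the mass, which is (\ref{atomic}). The last assertion
follows from $\nu_{x,y}\to\delta_y$.\quad$\square$

\section{Classification}

\subsection{Main theorem}
\begin{theorem}
Let $X$ be as in sec 1.1 and let $e\in X$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $X$ is a commutative hypergroup with unit $e$ for which
reflecting Brownian motion is a L\'evy process.
\item[\rm(b)] The Neumann Laplacian has a product formula with unit $e$.
\item[\rm(c)] $X$ is a toric quotient with origin $e$.
\end{itemize}
Moreover, every product formula is of the form (\ref{orbit}),
(\ref{orbitconv}).
\end{theorem}
{\bf Proof}\quad The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) were
shown in secs 2.2 and 2.1. Assume (b). The argument has four parts.
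\medskip

{\bf I.\quad Flatness}\quad Take $U$, $O$ and $z_i$ from Proposition
\ref{local}, with $U$ a small ball. Since the boundary is Lipschitz, there is a
set $\Sigma\subset T_eM$, the intersection of a nonempty open convex cone with
a small ball about $0$, such that $\exp_e\Sigma\subset O$.

For $v\in\Sigma$, the curve $s\mapsto z_i(\exp_esv,y)$, $0<s\le1$, is a
geodesic of speed $|v|$ that tends to $y$ as $s\to0$. Hence
\begin{equation}\label{exp}
z_i(\exp_ev,y)=\exp_y\big(A_i(y)v\big),
\end{equation}
where the map $A_i(y):\Sigma\to T_yM$ is smooth and homogeneous of degree one.
It is a local isometry for the metrics pulled back by $\exp_e$ and $\exp_y$,
and its differential is constant along rays. Moving along a ray to the origin,
we see that this differential is orthogonal. So $A_i(y)$ is the restriction of
a linear isometry. By (\ref{exp}), the $A_i(y)$ are pairwise distinct and
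depend smoothly on $y$.

Fix $y\in U$. Choose $v,v'\in\Sigma$ so that the $N^2$ vectors
$A_i(y)v+A_k(y)v'$ are distinct; such pairs are dense. Put $x=\exp_esv$ and
$x'=\exp_esv'$, with $s>0$ small. By $T_xT_{x'}=T_{x'}T_x$ and (\ref{atomic}),
the two families
$$z_k\big(x',z_i(x,y)\big)\qquad\text{and}\qquad z_i\big(x,z_k(x',y)\big),
\qquad 1\le i,k\le N,$$
consist of the same points. In local coordinates, both points with index
$(i,k)$ equal $y+s\,(A_i(y)v+A_k(y)v')+O(s^2)$. So for small $s$ the points
with the same index coincide. Their difference is
$s^2[A_iv,A_kv'](y)+O(s^3)$, and hence this Lie bracket vanishes.

By bilinearity it vanishes for all $v,v'\in T_eM$. Each $A_i$ therefore maps an
orthonormal basis of $T_eM$ to a commuting orthonormal frame on $U$. It follows
that $U$ is flat and these frames are parallel. Since $U$ can be placed
anywhere, $\Omega$ is flat. In particular, the $\varphi_j$ are real analytic in
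$\Omega$, and $\exp_e$ is a local isometry on $\Sigma$.
\medskip

{\bf II.\quad Eigenfunctions}\quad Identify $T_eM$ with $\R^d$ and use
Euclidean coordinates on $U$. The $A_i$ become constant orthogonal matrices.
Let $\varphi$ be one of the $\varphi_j$, and put $\Phi(v)=\varphi(\exp_ev)$ for
$v\in\Sigma$. Then (\ref{product}) reads
\begin{equation}\label{functional}
\Phi(v)\varphi(y)=\frac1N\sum_i\varphi(y+A_iv)
\end{equation}
for $y$ in a smaller ball and small $v\in\Sigma$. Choosing $y$ with
$\varphi(y)\ne0$, we extend $\Phi$ analytically to a neighborhood of $0$. Then
(\ref{functional}) holds for all small $v$.

The Taylor expansion in $v$ shows that $\varphi$ is an eigenfunction of all the
operators $q_{k,v}(\nabla)$, where
$$q_{k,v}(\zeta)=\sum_i(A_iv\cdot\zeta)^k,\qquad 1\le k\le N,\quad v\in\R^d.$$
By Newton's identities, the only common zero of these homogeneous polynomials
in $\mathbb C^d$ is $0$. By the Nullstellensatz, the ideal they generate
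contains all monomials of high degree. So every high derivative of $\varphi$ is
a linear combination of lower ones, and $\varphi$ and its derivatives span a
finite-dimensional space.

In this space the partial derivatives have a common eigenvector, necessarily a
multiple of some $e^{\zeta\cdot y}$. It satisfies (\ref{functional}) in place
of $\varphi$, and therefore
$$\Phi(v)=\frac1N\sum_ie^{\zeta\cdot A_iv}.$$
Thus each $\varphi_j$ gives an exponential sum $\Phi_j$ on $\R^d$ with positive
coefficients.

Call a Euclidean chart $\kappa$ of $\Omega$ {\it adapted} if
$\varphi_j=\Phi_j\circ\kappa$ for all $j$. The inverse of $\exp_e|_\Sigma$ is
adapted. By analytic continuation, every point of $\Omega$ has an adapted
chart. From now on we use an adapted chart on $U$. Then (\ref{functional})
becomes
$$\Phi_j(v)\Phi_j(y)=\frac1N\sum_i\Phi_j(y+A_iv),\qquad v,y\in\R^d.$$
Let $E_j\subset\mathbb C^d$ be the set of exponents of $\Phi_j$. Comparing the
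coefficients of $e^{\eta\cdot y}$, we get
$$\Phi_j(v)=\frac1N\sum_ie^{A_i^{\top}\eta\cdot v}
\qquad\text{for every }\eta\in E_j.$$
So $E_j=\{A_i^\top\eta\}_i$ for each $\eta\in E_j$, and every $A_i^\top$
permutes $E_j$. Averaging over $\eta\in E_j$ gives
\begin{equation}\label{equal}
\Phi_j(v)=\frac1{|E_j|}\sum_{\eta\in E_j}e^{\eta\cdot v}.
\end{equation}
\medskip

{\bf III.\quad The group}\quad Let $\Gamma$ be the group of all isometries of
$\R^d$ that preserve every $\Phi_j$. The $\varphi_j$ separate the points of
$X$. Hence no two distinct points in the range of an adapted chart are
$\Gamma$-equivalent. It follows that $\Gamma$ is discrete and that these points
have trivial stabilizers.

If $v\mapsto Bv+c$ belongs to $\Gamma$, then (\ref{equal}) gives
$B^\top E_j=E_j$ and $e^{\eta\cdot c}=1$ for all $\eta\in E_j$. Thus
$\Gamma=\Lambda\rtimes W$, where $\Lambda$ is its group of translations and
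$W=\Gamma\cap O(d)$ is finite. Since $A_i\in W$, each $E_j$ is a single
$W$-orbit. So $\Phi_j$ has the form (\ref{orbit}) and satisfies
(\ref{orbitproduct}).

Define $Q=\R^d/\Gamma$ and $Q^\circ$ as in sec 2.2; we do not yet know that $Q$
is compact. Two adapted charts at a point differ by an element of $\Gamma$. So
the adapted charts define a local isometry $\iota:\Omega\to Q^\circ$. It is
$1$-Lipschitz for $\rho$, and extends to a continuous map $\iota:X\to Q$ with
$\iota(e)=[0]$ and $\varphi_j=\Phi_j\circ\iota$. The last relation shows that
$\iota$ is injective, hence a homeomorphism onto its image.

Let $\widetilde\Omega$ and $\widetilde X$ be the preimages in $\R^d$ of
$\iota(\Omega)$ and $\iota(X)$. The first is open and the second is its
closure. Let $\pi:\widetilde X\to X$ be the natural map. It is a local isometry
on $\widetilde\Omega$, and $\varphi_j\circ\pi=\Phi_j$. By (\ref{orbitproduct}),
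\begin{equation}\label{inside}
\nu_{\pi u,\pi y}=\frac1{|W|}\sum_{B\in W}\delta_{\pi(y+Bu)}
\qquad\text{if }u,y\in\widetilde X\text{ and }y+Wu\subset\widetilde X.
\end{equation}

We claim that {\it $\widetilde X$ contains a neighborhood of $0$}. Fix $y\in U$
and work in the adapted chart. Take a continuous $f\ge0$ on $X$, supported
close to $e$, with $f(e)>0$. For $x\in{\rm supp}\,f$, (\ref{inside}) shows that
$\nu_{x,y}$ is carried by $U\cap(y+\widetilde X)$. Hence $T_y^*f$ vanishes on
the open set $U\setminus(y+\widetilde X)$. But $T_y^*f$ is continuous and
$T_y^*f(y)\ge mf(e)>0$. This proves the claim.
\medskip

{\bf IV.\quad The boundary}\quad We show that $\iota(\partial\Omega)$ does not
meet $Q^\circ$. Suppose it does. Then some point of
$\widetilde X\setminus\widetilde\Omega$ is the center of an open ball $D$ that
is disjoint from its other $\Gamma$-translates. Take $a\in\widetilde\Omega$
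close to this center, and let $B(a,r)$ be the largest open ball about $a$
contained in $\widetilde\Omega$. Its closure lies in $D$ and contains a point
$b\in\widetilde X\setminus\widetilde\Omega$.

The map $\pi$ is a homeomorphism of $\widetilde X\cap D$ onto an open subset of
$X$, and $\pi b\in\partial\Omega$. By invariance of domain, $b$ is not an
interior point of $\widetilde X$.

Put $u=\varepsilon(b-a)/r$, where $0<\varepsilon<r$ is so small that
$u\in\widetilde X$. Write $Wu=\{u_1,\dots,u_n\}$ with $u_1=u$. Let
$T=T_{\pi u}$, with kernel $\tau$. By (\ref{inside}),
\begin{equation}\label{deep}
\tau_{\pi y}=\frac1n\sum_{l=1}^n\delta_{\pi(y+u_l)},
\qquad y\in B(a,r-\varepsilon),
\end{equation}
and these $n$ points of $\Omega$ are distinct.

The sphere of radius $\varepsilon$ about $b-u$ lies in $B(a,r)$, except for the
point $b$. So there is an open ball $V$ about $b-u$ such that $V$ and all
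$V+u_l$, $l\ge2$, lie in $B(a,r)$. This ball meets $B(a,r-\varepsilon)$.

Apply Lemma \ref{constant} to $T$ and the maps $\pi y\mapsto\pi(y+u_l)$,
$l\ge2$, and also to $TT^*$ and the identity map. The constants are read off
from (\ref{deep}). Using (\ref{nobd}) and (\ref{squares}), we find that for
almost every $y\in V$
$$\tau_{\pi y}\{\pi(y+u_l)\}=\frac1n\quad(l\ge2),
\qquad\qquad\sum_{z\in\Omega}\tau_{\pi y}\{z\}^2=\frac1n.$$
After these $n-1$ atoms are removed, the remaining measure has mass $1/n$, and
the squared masses of its atoms in $\Omega$ add up to $1/n^2$. So it is a
single atom, lying in $\Omega$ and distinct from the others. Since the set of
Dirac measures is weakly closed, there is a continuous $G:V\to X$ with
$$\tau_{\pi y}=\frac1n\,\delta_{G(y)}+\frac1n\sum_{l\ge2}\delta_{\pi(y+u_l)}
\qquad\text{for all }y\in V.$$
Integrating $\varphi_j$ and comparing with (\ref{orbitproduct}), we obtain
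\begin{equation}\label{fold}
\varphi_j(G(y))=\Phi_j(y+u),\qquad y\in V.
\end{equation}

The set of $y\in V$ with $y+u\notin\widetilde X$ is open, and it is nonempty
because $b$ is not interior to $\widetilde X$. Choose $y_1$ in this set such
that $G(y_1)$ lies in $\Omega$ and is distinct from the other atoms. Near $y_1$
the atom at $G(y)$ has mass exactly $1/n$, so $G$ is a local isometry there by
Lemma \ref{isometry}.

Lifting it, we get an isometry $\gamma$ of $\R^d$ with
$\gamma(y+u)\in\widetilde\Omega$ and $G(y)=\pi\gamma(y+u)$ near $y_1$. By
(\ref{fold}) and analyticity, $\Phi_j\circ\gamma=\Phi_j$ for all $j$. Thus
$\gamma\in\Gamma$ and $y_1+u\in\widetilde\Omega$, which contradicts the choice
of $y_1$.

So $\iota(\Omega)=\iota(X)\cap Q^\circ$ is both open and closed in $Q^\circ$.
The set $Q^\circ$ is connected: the two sides of a mirror are identified in
$Q$, and the fixed sets of the other nontrivial elements of $\Gamma$ have
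codimension at least two. Hence $\iota(\Omega)=Q^\circ$ and $\iota(X)=Q$. In
particular $Q$ is compact, so $\Lambda$ is a lattice. This proves (c), and
(\ref{inside}) becomes (\ref{orbitconv}).\quad$\square$

\subsection{Domains and manifolds}
The discrete groups generated by reflections of $\R^d$ whose chambers are
bounded are the affine Weyl groups. Their chambers, called {\it alcoves}, are
products of simplices. A vertex is {\it special} if the group is the semidirect
product of its translations and the stabilizer of that vertex. Every alcove has
a special vertex, and its closure meets every orbit exactly once \cite{Bo}.

\begin{corollary}
A bounded Lipschitz domain $\Omega\subset\R^d$ has a product formula with unit
$e$ if and only if it is an alcove and $e$ is a special vertex. For $d=2$, the
domains are the rectangles and the triangles with angles
$$\Big(\frac\pi3,\frac\pi3,\frac\pi3\Big),\qquad
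\Big(\frac\pi2,\frac\pi4,\frac\pi4\Big),\qquad
\Big(\frac\pi2,\frac\pi3,\frac\pi6\Big).$$
\end{corollary}
{\bf Proof}\quad A closed alcove is a toric quotient with origin at any special
vertex. Conversely, suppose that a product formula exists. An adapted chart is
the restriction of a rigid motion, which by analyticity is adapted on all of
$\Omega$. So we may assume that $e=0$ and that $\iota$ is the projection
$X\to\R^d/\Gamma$.

The points of $\Omega$ have trivial stabilizers, and those of $\partial\Omega$
do not. The fixed sets of codimension at least two are nowhere dense in the
Lipschitz hypersurface $\partial\Omega$. Hence $\partial\Omega$ lies in the
union of the mirrors of $\Gamma$, while $\Omega$ avoids them. Thus $\Omega$ is
a chamber of the reflection subgroup of $\Gamma$. That subgroup is transitive
on its chambers, and only the identity of $\Gamma$ preserves $\Omega$. So it
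equals $\Gamma=\Lambda\rtimes W$, and $0$ is a special vertex.\quad$\square$

\begin{corollary}
A closed connected Riemannian manifold has a product formula if and only if it
is a flat torus. A compact connected manifold with nonempty smooth boundary has
one if and only if it is a toric quotient in which $W$ is generated by a single
reflection. For $d=2$ the latter are the flat cylinders and the flat M\"obius
bands with geodesic boundary.
\end{corollary}
{\bf Proof}\quad The boundary is empty exactly when $Q^\circ=Q$, that is, when
$W$ is trivial. Otherwise $e\in\partial\Omega$. The volume density of $X$ at
$e$ is $1/|W|$, and it equals $1/2$ if the boundary is smooth. The nontrivial
element of $W$ is then a reflection, since $Q\setminus Q^\circ$ is a
hypersurface. A plane lattice preserved by a reflection is rectangular or
rhombic with respect to the mirror, which gives the two surfaces.\quad$\square$

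\subsection{Comments and remarks}
{\bf Real eigenfunctions}\quad The hypergroup property is often stated for real
bases, as in \cite{BH}. Since $\overline{\Phi_j(v)}=\Phi_j(-v)$, the basis in
Theorem 1 is real exactly when $-I\in W$. So no closed manifold has a real
product formula, and in the plane the equilateral triangle drops out of the
list.
\medskip

\noindent{\bf Convolutions without orthogonality}\quad Consider any weakly
continuous, commutative and associative convolution of measures on $X$ that
preserves probability measures, has a unit $\delta_e$, and satisfies
$p_t(x,\cdot)\,\vol=\delta_x*\mu_t$. Its translations $T_y$ are commuting
Markov symmetries. If the spectrum is simple, they preserve each eigenline,
which gives a product formula, and Theorem 1 applies. For closed manifolds no
condition on the spectrum is needed.

\begin{proposition}
A closed connected Riemannian manifold that carries such a convolution is a
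flat torus.
\end{proposition}
{\bf Proof}\quad The $T_y$ commute with $L$, so they preserve $C^\infty(X)$.
For $v\in T_eX$ put $D_vf(y)=\partial_v(T_yf)(e)$. If $f\ge0$ and $f(y)=0$,
then $T_yf$ has a minimum at $e$, so $D_vf(y)=0$. Also $D_v1=0$. Hence $D_v$ is
a vector field, and its value at $e$ is $v$.

Since $T_yf(x)=T_xf(y)$, on each eigenspace $D_v$ is the derivative of
$x\mapsto T_x$ at $e$. So $D_v$ preserves the eigenspaces, and it is smooth
because eigenfunctions provide local coordinates. The $D_v$ commute with $L$
and with each other. They are therefore commuting Killing fields that span
$T_eX$. The closure of the group they generate is a torus of isometries with an
open and closed orbit, so it acts transitively.\quad$\square$
\medskip

When the boundary is nonempty and the spectrum is not simple, we have not
excluded further convolutions that lack an orthogonal basis of characters.
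Orthogonality was used only for (\ref{adjoint}) and its consequences in
sec 2.3.
\medskip

\noindent{\bf Weights}\quad Theorem 1 concerns diffusions without drift. It
does not extend as stated to weighted Laplacians, as products of the
one-dimensional examples in \cite{AT,BH} show.

\end{document}
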